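\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\def\gon{\operatorname{gon}}
\def\Pic{\operatorname{Pic}}
\def\QQ{{\mathbb Q}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\V{{\mathcal V}}
\def\G{{\mathcal G}}
\def\g{{\mathfrak g}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{A hard Lefschetz theorem for pencils on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On any smooth curve, adding and removing a base point generate an action of $\mathfrak{sl}_2$ on the homology and the Chow groups of the varieties of pencils. We deduce a Lefschetz decomposition and a hard Lefschetz theorem with respect to the degree.
\end{abstract}

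\section{Introduction}

The varieties of pencils $G^1_d(C)$ of a special curve can be very irregular. Knutsen and Lelli-Chiesa \cite{KL} described them for a general primitive cover of an elliptic curve, and already in that case they may have many components of different dimensions, obtained from pencils of lower degree by adding base points. In this paper we determine the effect of adding base points on the homology and the Chow groups of $G^1_d(C)$ for \emph{every} curve $C$, with no assumption on dimensions or singularities.

Let $C$ be a smooth irreducible complex projective curve of genus $g\geq 2$ and set $G_d:=G^1_d(C)$. We write $H_*$ for either singular homology or the Chow groups, with rational coefficients. In the second case $k$-cycles are placed in degree $2k$. Adding a base point defines a finite morphism
\[
a_d:G_d\times C\longrightarrow G_{d+1},\qquad (\g,x)\mapsto \g+x .
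\]
In the opposite direction, the pairs $(\g,x)\in G_d\times C$ such that $x$ is a base point of $\g$ form the zero scheme of a section $s_d$ of a rank two bundle. This scheme is isomorphic to $G_{d-1}\times C$ (cf.\ Proposition \ref{prop:base}). We obtain operators
\begin{align*}
e&:H_i(G_d)\to H_{i+2}(G_{d+1}), & e(z)&:=a_{d*}(z\times[C]),\\
f&:H_i(G_d)\to H_{i-2}(G_{d-1}), & f(z)&:=p_*\,s_d^!(z\times [C]),
\end{align*}
where $s_d^!$ is the localized top Chern class and $p$ is the projection to $G_{d-1}$. The classes in $P_*(G_d):=\ker f\subset H_*(G_d)$ will be called \emph{primitive}.

Fix $o\in C$. Let $\pi:G_d\to\Pic^d(C)$ be the natural map, and let $\V$ be the universal rank two bundle of sections on $G_d$, taken with respect to the Poincar\'e bundle that is trivial along $o$. The \emph{vanishing part} $N_*(G_d)\subset H_*(G_d)$ consists of the classes $z$ such that
\[
\pi_*\big(Q(c_1(\V),c_2(\V))\cap z\big)=0\quad\text{for every polynomial }Q .
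\]
In singular homology, it is the annihilator of the tautological cohomology ring. Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be any smooth curve of genus $g\geq 2$. Then
\[
fe-ef=2(d-g+1)\quad\text{on }H_*(G_d)\text{ for every }d,
\]
so that $e$ and $-f$ generate an action of $\mathfrak{sl}_2$ on $\bigoplus_dH_*(G_d)$. Moreover, for $d\leq g-1$ and $m:=2g-2-2d$:
\begin{itemize}
\item[(i)] $H_i(G_d)=\bigoplus_{b\geq 0}e^bP_{i-2b}(G_{d-b})$;
\item[(ii)] for $0\leq b\leq m$ the operator $f^be^b$ is invertible on $H_*(G_d)$, so that $e^b:H_i(G_d)\to H_{i+2b}(G_{d+b})$ is injective;
\item[(iii)] $e^m:N_i(G_d)\to N_{i+2m}(G_{2g-2-d})$ is an isomorphism, and $e^{m+1}$ vanishes on $N_*(G_d)\cap P_*(G_d)$.
\end{itemize}
\end{thm}

The method of computing commutators of Hecke correspondences is due to Nakajima \cite{Na} and Grojnowski, and it has been applied to several related spaces. For the symmetric products $G^0_d(C)$ it gives a Weyl algebra \cite{MP,Re}. Finkelberg and Kuznetsov \cite{FK} obtained an action of $\mathfrak{sl}_n$ on the cohomology of the Laumon spaces of $\mathbb P^1$, and our commutation relation is the analogue of their case $n=2$. For Quot schemes on curves of any genus, see Marian--Negu\c{t} \cite{MN} and Jindal--Lim \cite{JL}. A different relation between Brill--Noether varieties of degrees $d$ and $2g-2-d$ is given by the Quot formula of Jiang \cite{Ji}. What is new here, as far as we know, is the action on the whole homology of the varieties $G^1_d(C)$ of an arbitrary curve, together with (i)--(iii).

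Theorem \ref{thm:main} implies that the homology of $G_{g-1}$ contains that of all the varieties of pencils of lower degree, and that a single correspondence on it detects the gonality.

\begin{corollary}\label{cor:spectrum}
Let $C$ have gonality $k$ and let $k\leq d\leq g-1$.
\begin{itemize}
\item[(i)] The Betti numbers satisfy $b_i(G_{d-1})\leq b_{i+2}(G_d)$ for all $i$.
\item[(ii)] The operator $-ef$ on $H_*(G_d)$ is diagonalizable. Its eigenvalues are among the distinct integers
\[
(d-j)(2g-1-d-j),\qquad k\leq j\leq d,
\]
and the largest of these, $(d-k)(2g-1-d-k)$, always occurs.
\end{itemize}
\end{corollary}

For $\g\in G_d$, denote by $\g+C_b\subset G_{d+b}$ the copy of the symmetric product obtained by adding $b$ base points to $\g$. Part (iii) of the theorem gives the exact degree in which homology stops distinguishing two such cycles.

\begin{corollary}\label{cor:threshold}
Let $d\leq g-1$ and let $\g_1,\dots,\g_s$ lie in distinct connected components of $G_d$. The classes of $\g_1+C_b,\dots,\g_s+C_b$ in the singular homology $H_{2b}(G_{d+b},\QQ)$ are linearly independent if $d+b\leq 2g-2-d$, and they are all equal if $d+b>2g-2-d$.
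\end{corollary}

In particular, the range in Theorem \ref{thm:main}(ii) is optimal. Finally, we obtain an existence statement for base point free pencils that requires no generality of the curve.

\begin{corollary}\label{cor:bpf}
Let $d\leq g-1$ and assume that $G_d$ has the expected dimension $\rho:=2d-g-2\geq 0$. Let $B$ be the part of the fundamental cycle $[G_d]$ formed by the components whose general member is base point free. Then $[G_d]$ is the primitive component of $B$ in the decomposition of Theorem \ref{thm:main}(i). In particular, $C$ carries a base point free pencil of degree $d$.
\end{corollary}

The assumption on the dimension cannot be dropped: by \cite{KL}, a general bielliptic curve has no base point free pencil of odd degree $d<g-1$.

These results compare the varieties $G_d$ with one another, but they fall short of a Brill--Noether theory for arbitrary curves. We do not compute the primitive parts, and we prove nothing for series of dimension $r\geq 2$, where the analogous commutator is no longer a scalar.

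\section{Proofs of the results}

Let $\L$ be the Poincar\'e bundle on $\Pic^d(C)\times C$ that is trivial along $o$. We omit obvious pullbacks from the notation. The evaluation map $\V\to\L$ on $G_d\times C$ defines a section $s_d$ of the rank two bundle
\[
\E_d:=\V^\vee\otimes\L .
\]
The pair $(\E_d,s_d)$ does not depend on the normalization of $\L$. We set $\F_d:=\E_d|_{G_d\times\{o\}}=\V^\vee$.

We start by describing the base locus.

\begin{prop}\label{prop:base}
The following hold for every $d$.
\begin{itemize}
\item[(i)] On $G_d\times C\times C$, with coordinates $(\g,y,x)$, the pullback of $(\E_{d+1},s_{d+1})$ under $a_d\times\mathrm{id}$ is $(\E_d\otimes\O(\Delta),s_d\otimes\delta)$. Here $(\E_d,s_d)$ is pulled back by $(\g,x)$, and $\delta$ is the equation of $\Delta=\{x=y\}$.
\item[(ii)] The map $(\g,x)\mapsto(\g+x,x)$ is an isomorphism of $G_{d-1}\times C$ onto the zero scheme $Z(s_d)\subset G_d\times C$.
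\end{itemize}
\end{prop}

\begin{proof}
By \cite[Ch.~IV, \S3]{ACGH}, a morphism $S\to G_d$ is given by a line bundle $L$ of relative degree $d$ on $S\times C$, a rank two bundle $V$ on $S$, and a map $V\to L$ inducing an injection $V_t\to H^0(L_t)$ for all $t\in S$. These data are taken up to twisting by line bundles on $S$. Given $y:S\to C$ with graph $\Gamma_y$, the morphism $a_d$ replaces $V\to L$ by the composition $V\to L\to L(\Gamma_y)$. This proves (i).

A morphism $((V,L),x):S\to G_d\times C$ factors through $Z(s_d)$ if and only if $V\to L$ factors through $L(-\Gamma_x)$. In that case $V\to L(-\Gamma_x)$ is a family of pencils of degree $d-1$, which gives the inverse of the map in (ii).
\end{proof}

Let $s$ be a section of a bundle $F$ of rank $r$ on a projective scheme $X$. We recall that the localized top Chern class is an operation
\[
s^!:H_i(X)\to H_{i-2r}(Z(s)).
\]
It commutes with proper pushforward and with exterior products, and its composition with the pushforward to $X$ is the cap product with $c_r(F)$. For Chow groups it is the refined Gysin map of the zero section \cite[\S\S6.2, 14.1]{Fu}. In singular homology it is the cap product with the pullback $u(s)\in H^{2r}_{Z(s)}(X)$ of the Thom class \cite[\S19.1]{Fu}. We need the following residual formula.

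\begin{lemma}\label{lem:residual}
Let $z\in H_*(G_d)$ and $w:=z\times[C]\times[C]$. With the notation of Proposition \ref{prop:base}(i), the equality
\[
(s_d\otimes\delta)^!w=s_d^!w+\big(c_1(\E_d)+c_1(\O(\Delta))\big)\cap\delta^!w
\]
holds in $H_*\big(Z(s_d)\cup Z(\delta)\big)$.
\end{lemma}

\begin{proof}
For Chow groups we may assume that $z$ is the class of a subvariety $Y$. Then $Z(\delta)$ is an effective Cartier divisor on the variety $Y\times C\times C$. The statement is the residual formula \cite[Example 14.1.4]{Fu} for the rank two bundle $\E_d\otimes\O(\Delta)$, since
\[
c_1(\E_d\otimes\O(\Delta))-c_1(\O(\Delta))=c_1(\E_d)+c_1(\O(\Delta)).
\]

For singular homology, set $X:=G_d\times C\times C$, $F:=\E_d$ and $M:=\O(\Delta)$. Let $T$ be the total space of $F\oplus M$, with tautological sections $v$ of $F$ and $\mu$ of $M$, and put $T_1:=\{v=0\}$ and $T_2:=\{\mu=0\}$. By pulling back along $(s_d,\delta):X\to T$, it suffices to prove that
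\begin{equation}\label{eq:thom}
u(v\otimes\mu)=u(v)+\big(c_1(F)+c_1(M)\big)\,u(\mu)\quad\text{in }H^4_{T_1\cup T_2}(T).
\end{equation}
Since $T_1\cap T_2$ is the zero section of a bundle of rank three, $H^j_{T_1\cap T_2}(T)=0$ for $j<6$. The Mayer--Vietoris sequence and the Thom isomorphism give
\[
H^4_{T_1\cup T_2}(T)=H^0(X)\,u(v)\oplus H^2(X)\,u(\mu).
\]
Write $u(v\otimes\mu)=\alpha\,u(v)+\beta\,u(\mu)$ accordingly.

On $T\setminus T_2$ the section $\mu$ trivializes $M$, so that $u(v\otimes\mu)=u(v)$ there. Hence $\alpha=1$.

On $T\setminus T_1$ the section $v$ spans a trivial subbundle of $F$. Topologically $F\otimes M$ thus splits as $M\oplus(\det F\otimes M)$, and $v\otimes\mu$ becomes $(\mu,0)$. It follows that $\beta$ and $c_1(F)+c_1(M)$ have the same pullback to $T_2\setminus T_1$. The latter is a bundle over $X$ with fiber $\mathbb C^2\setminus\{0\}$, so pullback is injective on $H^2(X)$. This proves \eqref{eq:thom}.
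\end{proof}

\begin{prop}\label{prop:comm}
For $z\in H_*(G_d)$ one has $fe(z)-ef(z)=2(d-g+1)z$.
\end{prop}

\begin{proof}
Let $Z\subset G_d\times C\times C$ be the zero scheme of $s_d\otimes\delta$. By Proposition \ref{prop:base}, it is the inverse image of $Z(s_{d+1})\simeq G_d\times C$, and so it carries the morphism
\[
\psi:Z\to G_d,\qquad (\g,y,x)\mapsto\g+y-x .
\]
As localized Chern classes commute with proper pushforward, we have
\[
fe(z)=\psi_*(s_d\otimes\delta)^!w,\qquad w=z\times[C]\times[C].
\]
We compute the contributions of the two terms in Lemma \ref{lem:residual}.

The first term is supported where $\g=\g'+x$ for some $\g'\in G_{d-1}$. On this locus $\psi(\g,y,x)=\g'+y$. Pushing forward first along $x$ gives $f(z)\times[C]$ on $G_{d-1}\times C$, and then $a_{d-1}$ maps this class to $ef(z)$.

The second term is supported on $\{x=y\}\simeq G_d\times C$. There $\psi$ is the projection to $G_d$, the bundle $\O(\Delta)$ restricts to $T_C$, and $\delta^!w=z\times[C]$. The line bundle $\det\E_d\otimes T_C$ has degree $2d+2-2g$ on the fibers of the projection. Hence this term contributes $(2d+2-2g)z$.
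\end{proof}

The module $\bigoplus_dH_*(G_d)$ has unbounded weights. The next lemma shows that the vanishing parts form a submodule with bounded weights.

\begin{lemma}\label{lem:N}
The operators $e$ and $f$ preserve $N:=\bigoplus_dN_*(G_d)$, and $N_*(G_d)=0$ for $d>2g-2$.
\end{lemma}

\begin{proof}
Let $z\in N_*(G_d)$. By the projection formula,
\begin{equation}\label{eq:zero}
(\pi\times\mathrm{id})_*\big(\xi\cap(z\times[C])\big)=0\quad\text{in }H_*(\Pic^d(C)\times C)
\end{equation}
whenever $\xi$ is a polynomial in the Chern classes of $\F_d$ and of line bundles on $\Pic^d(C)\times C$. Let $\sigma_\pm:\Pic^d(C)\times C\to\Pic^{d\pm1}(C)$ be the maps $(L,x)\mapsto L(\pm x)$. For a polynomial $Q$ and a rank two bundle $F$, we abbreviate $Q(F):=Q(c_1(F),c_2(F))$.

Restricting Proposition \ref{prop:base}(i) to $x=o$ gives $a_d^*\F_{d+1}=\F_d\otimes\O_C(o)$. Since $\pi\circ a_d=\sigma_+\circ(\pi\times\mathrm{id})$, we obtain
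\[
\pi_*\big(Q(\F_{d+1})\cap e(z)\big)=\sigma_{+*}(\pi\times\mathrm{id})_*\big(Q(\F_d\otimes\O_C(o))\cap(z\times[C])\big).
\]
Similarly, on $Z(s_d)\simeq G_{d-1}\times C$ one has $p^*\F_{d-1}=\F_d\otimes\O_C(-o)$ and $\pi\circ p=\sigma_-\circ(\pi\times\mathrm{id})$. As $\E_d=\F_d\otimes\L$, this gives
\[
\pi_*\big(Q(\F_{d-1})\cap f(z)\big)=\sigma_{-*}(\pi\times\mathrm{id})_*\big(Q(\F_d\otimes\O_C(-o))\,c_2(\F_d\otimes\L)\cap(z\times[C])\big).
\]
Both expressions vanish by \eqref{eq:zero}, so $e(z)$ and $f(z)$ lie in $N$.

If $d>2g-2$, then $G_d$ is a Grassmann bundle over $\Pic^d(C)$ with tautological subbundle $\V$. Every class on it has the form $z=\sum_\lambda\Delta_\lambda\cap\pi^*z_\lambda$, where the $\Delta_\lambda$ are the Schur polynomials of $\F_d$ that restrict to the Schubert basis on the fibers (see \cite[\S14.6]{Fu} for Chow groups, and the Leray--Hirsch theorem for homology). Suppose that $z\neq0$ and choose $\lambda$ of maximal size with $z_\lambda\neq0$. If $\lambda^c$ is the complementary partition, duality of Schubert classes gives $\pi_*(\Delta_{\lambda^c}\cap z)=z_\lambda\neq0$. Hence $z\notin N_*(G_d)$.
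\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The commutation relation is Proposition \ref{prop:comm}. If $h$ denotes multiplication by $2(d-g+1)$ on $H_*(G_d)$, then
\[
[e,-f]=h,\qquad [h,e]=2e,\qquad [h,f]=-2f,
\]
which are the relations of $\mathfrak{sl}_2$. For $z\in P_*(G_j)$ and $c\geq1$, they give
\begin{equation}\label{eq:string}
fe^c(z)=\sum_{t=0}^{c-1}2(j+t-g+1)\,e^{c-1}(z)=-c\,(2g-1-2j-c)\,e^{c-1}(z).
\end{equation}

We prove (i) by induction on $d$, the statement being empty for $d\leq 1$. By the inductive hypothesis, $H_*(G_{d-1})$ is the direct sum of the spaces $e^{d-1-j}P_*(G_j)$ for $j\leq d-1$. By \eqref{eq:string}, the operator $fe$ acts on the $j$-th summand as the scalar $-(d-j)(2g-1-d-j)$, which is nonzero because $j<d\leq g-1$. Thus $fe$ is invertible on $H_*(G_{d-1})$. It follows that $e$ is injective on this space and that
\[
H_*(G_d)=P_*(G_d)\oplus e\,H_*(G_{d-1}),
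\]
which proves (i).

For (ii), formula \eqref{eq:string} shows that $f^be^b$ acts on the summand $e^{d-j}P_*(G_j)$ of $H_*(G_d)$ as the scalar
\[
(-1)^b\prod_{c=d-j+1}^{d-j+b}c\,(2g-1-2j-c).
\]
In this range $2j+c\leq j+d+b\leq 2d+m=2g-2$, so that no factor vanishes.

By Lemma \ref{lem:N}, the space $N$ is an $\mathfrak{sl}_2$-module on which $h$ is diagonalizable with finitely many eigenvalues. Therefore $e$ and $f$ are nilpotent on $N$, and $N$ is a direct sum of finite-dimensional irreducible representations. The spaces $N_*(G_d)$ and $N_*(G_{2g-2-d})$ are its weight spaces of weights $-m$ and $m$. In a finite-dimensional representation, $e^m$ is an isomorphism between these weight spaces, and $e^{m+1}$ annihilates the lowest weight vectors of weight $-m$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:spectrum} and \ref{cor:threshold}]
The inequality between Betti numbers follows from Theorem \ref{thm:main}(ii), applied in degree $d-1$ with $b=1$. By \eqref{eq:string}, the operator $-ef$ acts on $e^{d-j}P_*(G_j)$ as $(d-j)(2g-1-d-j)$. This expression is strictly decreasing in $j$ for $j\leq g-1$. The summands with $j<k$ vanish because $G_j$ is empty. For the same reason $P_*(G_k)=H_*(G_k)\neq0$, and $e^{d-k}$ is injective on this space by Theorem \ref{thm:main}(ii). This proves Corollary \ref{cor:spectrum}.

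For Corollary \ref{cor:threshold}, we note that $e^b[\g_t]=b!\,[\g_t+C_b]$. The classes $[\g_t]\in H_0(G_d,\QQ)$ are linearly independent, so the case $b\leq m$ follows from Theorem \ref{thm:main}(ii). Each difference $[\g_t]-[\g_{t'}]$ is primitive, since $f$ lowers the homological degree. It lies in $N_0(G_d)$, since $\Pic^d(C)$ is connected. By Theorem \ref{thm:main}(iii), it is annihilated by $e^b$ for $b>m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bpf}]
We first show that $[G_d]$ is primitive. It is enough to do so in the Chow group, as $f$ is compatible with the cycle map. Choose a family of smooth curves over a smooth pointed curve $(S,0)$, with a section and with central fiber $C$, whose other fibers satisfy the Brill--Noether dimension theorem \cite[Ch.~V]{ACGH}. Let $\G_j\to S$ be the relative varieties of pencils.

The scheme $\G_d$ is the zero scheme of a section of a vector bundle on a scheme smooth over $S$, and all its fibers have the expected dimension $\rho$. Hence it is flat over $S$, and the Gysin restriction of $[\G_d]$ to the central fiber is $[G_d]$. The definition of $f$ makes sense over $S$ and commutes with this restriction \cite[Thms.~6.2 and 6.4]{Fu}. Thus $f[G_d]$ is the restriction of a class of dimension $\rho$ on $\G_{d-1}$.

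Over $S\setminus\{0\}$ the fibers of $\G_{d-1}$ are empty or have dimension $\rho-2$. Every $\rho$-dimensional subvariety of $\G_{d-1}$ therefore lies in the central fiber. The Gysin restriction of such a subvariety vanishes, because the normal bundle of $0$ in $S$ is trivial. We conclude that $f[G_d]=0$.

Now let $Y$ be a component of $G_d$ whose general member has a base point. Then $Y$ lies in the image of the finite map $a_{d-1}$, so that $Y=a_{d-1}(Y'\times C)$ for a component $Y'$ of $G_{d-1}$. In particular, $[Y]$ is a rational multiple of $e[Y']$. Hence $[G_d]-B$ lies in the image of $e$, which means that $[G_d]$ is the primitive component of $B$. A nonzero effective cycle on a projective scheme has nonzero class, so $[G_d]\neq0$ and therefore $B\neq0$.
\end{proof}

\end{document}
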